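\documentclass{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
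\DeclareMathOperator{\tr}{tr}

\title{\textbf{Integrability of geodesic flows on c-map spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supergravity c-map produces a one-parameter family of quaternionic K\"ahler metrics from a projective special K\"ahler manifold. Their geodesic flow is known to be integrable when the metric is symmetric. We determine all c-map spaces whose geodesic flow is Liouville integrable by real-analytic functions. In the undeformed case these are exactly the locally symmetric ones. In the one-loop deformed case they are exactly those with vanishing cubic form, and the last integral is then a quartic Killing tensor. It follows that none of the non-symmetric Alekseevsky spaces is integrable, and that the geodesic equations for black holes in $\mathcal N=2$ supergravity with vector multiplets are integrable only if the scalar manifold is locally symmetric.
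\end{abstract}

\tableofcontents

\section{Introduction}

Many of the known quaternionic K\"ahler manifolds of negative scalar curvature come from the \emph{supergravity c-map} \cite{CFG89,FS90}. This construction starts from a projective special K\"ahler manifold $\bar M$ of real dimension $2n-2$ and yields a quaternionic K\"ahler manifold $(\bar N,g^0)$ of dimension $4n$. The metric belongs to a family $g^c$, $c\in\R$, of quaternionic K\"ahler metrics, called its \emph{one-loop deformation} \cite{RSV06,ACDM15}. Apart from the quaternionic hyperbolic spaces, every homogeneous quaternionic K\"ahler manifold of negative scalar curvature is an undeformed c-map space \cite{Ale75,dWVP92,Cor96,BL23}. Infinitely many of these \emph{Alekseevsky spaces} are not symmetric.\medskip

The geodesics of c-map spaces are of interest in physics. An indefinite real form of $g^0$, the temporal c-map metric \cite{CDMV15}, has geodesics which describe the stationary, spherically symmetric black holes of four-dimensional $\mathcal N=2$ supergravity coupled to vector multiplets \cite{BMG88}. Their equations contain the attractor equations \cite{FGK97}. On a symmetric space the geodesic flow is Liouville integrable by polynomials in the momenta \cite{Thi81,Mis82}, and the black hole equations of the symmetric models were shown to be Liouville integrable in \cite{CFR+10}. These results depend on a transitive semisimple group of isometries. To our knowledge it has remained open whether any non-symmetric model is integrable, even a homogeneous one, and whether integrability can survive the one-loop deformation.\medskip

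In this paper we answer both questions for all c-map spaces, with no assumption of homogeneity or completeness, see Theorem~\ref{thm:main}. The answer is as follows, where $C$ denotes the holomorphic cubic form of $\bar M$:
\[
\begin{array}{c|c}
\text{metric} & \text{the geodesic flow is analytically integrable if and only if}\\ \hline
c=0 & \bar M \text{ is locally symmetric}\\
c\neq0 & C=0
\end{array}
\]
In particular, integrability characterizes the symmetric spaces among homogeneous quaternionic K\"ahler manifolds of non-zero scalar curvature (Corollary~\ref{cor:hom}). The deformation destroys integrability for all symmetric c-map spaces except $\mathrm{SU}(n,2)/\mathrm S(\mathrm U(n)\times\mathrm U(2))$. For this series the deformed metrics have cohomogeneity one \cite{CST21}, and they remain integrable because of a Killing tensor of degree four (Proposition~\ref{prop:quartic}).\medskip

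The proof has three steps. First we show that an analytically integrable c-map space has a complete commuting family of Killing tensors which is invariant under any prescribed one-parameter subgroup of its Heisenberg group of isometries, see Propositions~\ref{prop:analytic} and~\ref{prop:invariant}. Next we place a complex geodesic over an arbitrary point of $\bar M$ and apply the theorem of Morales-Ruiz, Ramis and Sim\'o \cite{MRS07} to it. The obstruction is a residue, which is proportional to a single Taylor coefficient of the special geometry at that point, see Proposition~\ref{prop:obstruction}. Similar residue computations with Legendre functions were used for homogeneous potentials by Combot and Koutschan \cite{CK12,Com13}. Finally, for $C=0$ we construct the integrals on a bundle over a flat space, using the HK/QK correspondence.\medskip

\textbf{Notation:} We assume $n\ge2$. The indices $a,b,d$ run from $1$ to $n-1$, and $z\cdot w=\sum_a z^aw^a$.

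\section{Geodesics of c-map spaces}

In this section we fix a normal form for special K\"ahler geometry and write down the geodesic equations of the c-map. We then prove the facts about Killing tensors that will be needed later.

\subsection{Projective special K\"ahler manifolds}

Let $(W,\omega)$ be a real symplectic vector space of dimension $2n$, and consider the Hermitian form $\gamma(u,v)=i\omega(u,\bar v)$ on $W_\C$.

\begin{definition}
A \emph{projective special K\"ahler (PSK) domain} is a connected complex manifold $\bar M$ of dimension $n-1$ with a holomorphic map $\Omega:\bar M\to W_\C$ such that at every point:
\begin{itemize}
\itemsep 0em
\item $\Omega$ and its first derivatives span a Lagrangian subspace $L\subset W_\C$,
\item $\gamma$ has signature $(1,n-1)$ on $L$, and $\gamma(\Omega,\Omega)>0$.
\end{itemize}
Its K\"ahler metric is $\bar g=\sum K_{a\bar b}\,\d z^a\d\bar z^b$, where $K=-\log\gamma(\Omega,\Omega)$. Its \emph{cubic form} is $C_{abd}=\omega(\partial_a\Omega,\partial_b\partial_d\Omega)$.
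\end{definition}

Every PSK manifold is locally of this form \cite{ACD02}, and $\Omega$ matters only up to a nowhere vanishing holomorphic factor. The cubic form vanishes identically if and only if $L$ is constant. In that case $\bar M$ is locally the complex hyperbolic space of $\gamma$-positive lines in $L$. The coordinates in the next proposition are a version of the canonical coordinates of \cite{BCOV94}.

\begin{proposition}\label{prop:normal}
Let $o\in\bar M$, and let $e_0,\dots,e_{n-1}$ be a $\gamma$-orthonormal basis of $L_o$ with $e_0\in\C\,\Omega(o)$. After rescaling $\Omega$, there are holomorphic coordinates $z$ centred at $o$ and a holomorphic function $\Phi=\Phi_3+\Phi_4+\cdots$, with $\Phi_k$ homogeneous of degree $k$, such that
\[
\Omega=e_0+\sum_a z^ae_a+\sum_a\partial_a\Phi\,\bar e_a+\chi\,\bar e_0,\qquad \chi=z\cdot\partial\Phi-2\Phi=\Phi_3+2\Phi_4+\cdots .
\]
Moreover:
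\begin{enumerate}[\normalfont(a)]
\itemsep 0em
\item If $\Phi_3=0$ for every $o$, then $C=0$.
\item If $\Phi_4=0$ for every $o$, then $\bar M$ is locally symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
The chosen vectors and their conjugates form a basis of $W_\C$, whose only non-zero symplectic pairings are $\omega(e_0,\bar e_0)=-i$ and $\omega(e_a,\bar e_a)=i$. Divide $\Omega$ by its $e_0$-component and use the $e_a$-components as coordinates. The components $u_a$ and $\chi$ along $\bar e_a$ and $\bar e_0$ then vanish to second order at $o$. The equation $\omega(\Omega,\d\Omega)=0$ reads $\d\chi=z\cdot\d u-u\cdot\d z$. Hence $u\cdot\d z$ is closed, and its primitive $\Phi$ has the stated properties.

At $o$ we have $C_{abd}=i\partial_a\partial_b\partial_d\Phi_3$, which gives (a). For (b) we use
\begin{equation}\label{eq:K}
e^{-K}=1-|z|^2+|\partial\Phi|^2-|\chi|^2 .
\end{equation}
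The potential has no terms of degree three, so the covariant derivative of the curvature at $o$ is linear in its terms of degree five. These are $-2\Re(\partial\Phi_4\cdot\overline{\partial\Phi_3})$.
\end{proof}

\subsection{The one-loop deformed c-map}

For $q\in W$ put
\[
Z(q)=e^{K/2}\omega(q,\Omega),\qquad D_aZ(q)=e^{K/2}(\partial_a+K_a)\,\omega(q,\Omega),
\]
and let $|DZ(q)|^2$ be the squared norm of $(D_aZ(q))$ with respect to the matrix inverse to $(K_{a\bar b})$. At the centre of the coordinates of Proposition~\ref{prop:normal}, a vector $q=\sum_{j=0}^{n-1}(q^je_j+\bar q^j\bar e_j)$ has
\begin{equation}\label{eq:norms}
|Z(q)|^2=|q^0|^2,\qquad |DZ(q)|^2=\sum_a|q^a|^2 .
\end{equation}

\begin{definition}
The \emph{c-map space} of $\bar M$ with parameter $c\in\R$ is
\[
\bar N=\bar M\times\{\rho>\max(0,-2c)\}\times W\times\R\ \ni\ (z,\rho,\zeta,\phi),
\]
with the metric
\begin{equation}\label{eq:metric}
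g^c=\mu\,\d\rho^2+\nu\,\bar g+\frac{\rho+c}{4\rho^2(\rho+2c)}\,\theta^2+\frac1a\,|Z(\d\zeta)|^2+\frac1b\,|DZ(\d\zeta)|^2 .
\end{equation}
Here $\theta=\d\phi-\omega(\zeta,\d\zeta)+ic(\bar\partial-\partial)K$, and
\[
\mu=\frac{\rho+2c}{4\rho^2(\rho+c)},\qquad \nu=\frac{\rho+c}{\rho},\qquad a=\frac{\rho^2}{\rho+2c},\qquad b=\rho .
\]
\end{definition}

This is the quaternionic K\"ahler metric of \cite{ACDM15}, written without a Darboux basis. A rescaling of $\Omega$ is absorbed by a change of the coordinate $\phi$. For $\xi\in W$, the maps
\[
(\zeta,\phi)\longmapsto(\zeta+t\xi,\ \phi+t\,\omega(\xi,\zeta))
\]
are isometries. We denote their generator by $V_\xi$. Together with $\partial_\phi$, these Killing fields span a Heisenberg algebra.\medskip

The momentum $p_\phi$ is conserved along geodesics. If it vanishes, then $\theta$ vanishes on the geodesic and $p_\zeta$ is constant, say $p_\zeta=\frac12\omega(q,\cdot)$. By \eqref{eq:norms}, the remaining variables $(\rho,z)$ then satisfy the Euler--Lagrange equations of
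\begin{equation}\label{eq:lagr}
\calL=\mu\dot\rho^2+\nu\,\bar g(\dot z,\dot z)-a\,|Z(q)|^2-b\,|DZ(q)|^2 .
\end{equation}

\subsection{Killing tensors}

Let $U$ be a connected real-analytic pseudo-Riemannian manifold of dimension $m$. We regard a \emph{Killing tensor} of degree $d$ as a first integral of the geodesic flow on $T^*U$ which is a homogeneous polynomial of degree $d$ in the momenta. The complex-valued Killing tensors form a graded Poisson algebra $\calK=\bigoplus_d\calK_d$.

\begin{definition}
The geodesic flow of $U$ is \emph{analytically integrable} if it has $m$ real-analytic first integrals on $T^*U$ which Poisson commute and are independent on an open dense set. It is \emph{polynomially integrable} if these can be chosen to be Killing tensors.
\end{definition}

The Killing equation is of finite type, and its solutions are the parallel sections of a natural connection \cite{Wol98,GL19}. We use two standard consequences.
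\begin{enumerate}[(K1)]
\itemsep 0em
\item A Killing tensor of degree $d$ is determined by its $d$-jet at any one point. Its $(d+1)$-jet is a linear function of its $d$-jet, with coefficients depending continuously on a finite jet of the metric.
\item For a real-analytic or holomorphic metric, every germ of a Killing tensor is analytic and can be continued along every path.
\end{enumerate}
Continuation preserves Poisson commutativity and generic independence.\medskip

The \emph{rank} of a set of Killing tensors is the generic dimension of the span of their differentials. We call a graded subalgebra of $\calK$ \emph{complete} if it is Poisson commutative and of rank $m$, which is the largest possible value. The rank controls the growth of a subalgebra, by a counting argument which goes back to Siegel \cite{Sie55}.

\begin{proposition}\label{prop:growth}
If a graded subspace $\calA\subset\calK$ has rank $r$, then $\dim\calA_{\le D}=O(D^r)$. In particular, a commutative graded subalgebra is complete if and only if $\dim\calA_{\le D}$ is bounded below by a positive multiple of $D^m$.
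\end{proposition}

\begin{proof}
We work in complexified local coordinates $(x,p)$. Let $F=(F_1,\dots,F_r)$ consist of independent elements of $\calA$. Choose a point $(x_0,p_0)$ at which $\d F$ has rank $r$ and $\partial_pF$ has its maximal rank $e$. Near this point every $G\in\calA$ has the form $\hat G\circ F$ with $\hat G$ holomorphic.

Choose affine subspaces $A\ni x_0$ and $A'\ni p_0$, of dimensions $r-e$ and $e$, such that $F$ restricts to a local biholomorphism on $A\times A'$. By the constant rank theorem, $F$ maps a neighbourhood of $p_0$ in the whole fibre over $x_0$ into the submanifold $S=F(\{x_0\}\times A')$.

Suppose that $G\in\calA_{\le D}$ and that $G|_{A\times A'}$ vanishes to order greater than $D$ along $\{x_0\}\times A'$. Then $\hat G$ vanishes to that order along $S$, so $G$ vanishes to that order along an open part of the fibre. Thus all coefficients of $G$ have vanishing $D$-jet at $x_0$, and $G=0$ by (K1). The supposition amounts to the vanishing of $O(D^{r-e})$ polynomials of degree at most $D$ on $A'$, that is, to $O(D^r)$ linear conditions. This proves the bound.

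Conversely, the monomials in $m$ independent elements are linearly independent, which gives the last statement.
\end{proof}

The next proposition plays the role of Ziglin's lemma \cite{Zig82} along the zero section.

\begin{proposition}\label{prop:analytic}
If $U$ is simply connected and its geodesic flow is analytically integrable, then it is polynomially integrable.
\end{proposition}

\begin{proof}
By (K2) we may assume that $U$ is a coordinate ball. For a non-zero analytic function on $T^*U$, let $\ord$ be its order of vanishing along the zero section, and call its term of that degree in $p$ its initial form. The initial form of a first integral is a Killing tensor, and the initial forms of commuting functions commute.

Let $F=(F_1,\dots,F_m)$ be the given integrals. The initial forms of the functions $Q(F)$, where $Q$ is a non-zero real polynomial, span a commutative graded algebra $\calA$. Choose a non-zero maximal minor of the Jacobian matrix of $F$, and let $e$ be its order. By Cramer's rule, the product of this minor with $(\partial_iQ)(F)$ is a combination of first derivatives of $Q(F)$ with analytic coefficients. Therefore
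\[
\ord\,(\partial_iQ)(F)\ \ge\ \ord Q(F)-e-1 .
\]
Some iterated derivative of $Q$ is a non-zero constant, so $\ord Q(F)\le(e+1)\deg Q$. It follows that $\dim\calA_{\le(e+1)D}\ge\binom{D+m}{m}$. By Proposition~\ref{prop:growth}, $\calA$ has rank $m$.
\end{proof}

\subsection{Invariance under Heisenberg translations}

The members of a complete family need not be invariant under isometries. We now show that on a c-map space they can be made invariant under $V_\xi$. In this subsection $\bar M$ is a ball, so that $\bar N$ is simply connected. We identify $V_\xi$ with an element of $\calK_1$ and put $\delta=\{V_\xi,\cdot\}$.

\begin{proposition}\label{prop:nilpotent}
The derivation $\delta$ is nilpotent on each $\calK_d$.
\end{proposition}

\begin{proof}
Let $F\in\calK_d$ be non-zero with $\delta F=\lambda F$. For $0<t\le1$, the map $(\rho,\zeta,\phi)\mapsto(t\rho,\sqrt t\,\zeta,t\phi)$ is an isometry from $g^c$ to $g^{tc}$ which sends $V_\xi$ to $\sqrt t\,V_\xi$. It therefore sends $F$ to a Killing tensor $F_t$ of $g^{tc}$ with $\delta F_t=\lambda t^{-1/2}F_t$.

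Near a fixed point of $\bar N$ the metrics $g^{tc}$ converge smoothly to $g^0$ as $t\to0$. By (K1), the $d$-jet of $\delta F_t$ at this point is bounded by a constant times the $d$-jet of $F_t$, uniformly in $t$, and the latter jet is non-zero. Hence $\lambda t^{-1/2}$ is bounded, and $\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:invariant}
If $\calK$ has a complete subalgebra, then it has one which Poisson commutes with $V_\xi$.
\end{proposition}

\begin{proof}
Let $\calA$ be complete. Since $\delta$ is nilpotent, $t\mapsto e^{t\delta}\calA_d$ is an algebraic curve in a Grassmannian of $\calK_d$, and it has a limit $\calA'_d$ as $t\to\infty$. The maps $e^{t\delta}$ are Poisson automorphisms. Hence $\calA'=\bigoplus_d\calA'_d$ is a commutative graded subalgebra, and it is invariant under $\delta$. It is complete by Proposition~\ref{prop:growth}. If $\delta\calA'=0$, we are done.

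Otherwise there is a homogeneous $F\in\calA'$ such that $G=\delta F\ne0$ and $\delta G=0$. Put $\calB=\calA'\cap\ker\delta$. If $Q\in\calA'$ and $\delta^{j+1}Q=0$ with $j\geq1$, then $j!\,G^jQ-F^j\delta^jQ$ is annihilated by $\delta^j$. By induction $\calA'\subset\calB[F,G^{-1}]$, so $\calB$ has rank at least $4n-1$. The function $F$ commutes with $\calB$ but not with $V_\xi$. Thus $V_\xi$ is independent of $\calB$, and $\calB[V_\xi]$ is complete.
\end{proof}

\section{Obstructions to integrability}

Fix $o\in\bar M$ and replace $\bar M$ by a small ball in the coordinates of Proposition~\ref{prop:normal}. We will show that a complete subalgebra forces $\Phi_4=0$ if $c=0$, and $\Phi_3=0$ if $c\neq0$. The tool is the following result, in which we use that a monodromy group is contained in the corresponding differential Galois group.

\begin{theorem}[\cite{MRS07}]\label{thm:MRS}
Let $\Gamma$ be a non-stationary integral curve of a holomorphic Hamiltonian system with $m$ degrees of freedom. Suppose that in a neighbourhood of $\Gamma$ there are $m$ commuting meromorphic first integrals which are generically independent, not necessarily on $\Gamma$. Then for every $k$ the differential Galois group of the $k$-th variational equation along $\Gamma$ has commutative identity component. In particular, the monodromy group of this equation is virtually abelian.
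\end{theorem}

This monodromy group describes the analytic continuation of the Taylor coefficients, up to order $k$ in $\varepsilon$, of holomorphic families of solutions which reduce to $\Gamma$ at $\varepsilon=0$.

\subsection{Complex geodesics over a point}

Replace $\bar z$ by an independent variable $w$. For a small ball $\mathcal U\subset\C^{2n-2}$ around the origin, \eqref{eq:metric} defines a holomorphic metric on
\[
\calN=\mathcal U\times\big(\C\setminus\{0,-c,-2c\}\big)\times W_\C\times\C .
\]
By (K2), Killing tensors of $\bar N$ extend holomorphically to the universal covering $\tilde\calN$. We do not know that they are single-valued in $\rho$, and we will choose our loops accordingly.\medskip

Take $q=i(e_0-\bar e_0)\in W$, so that $\omega(q,\Omega)=1+\chi$. In the language of black holes, $o$ is the supersymmetric attractor point of the charge $q$. Give weight $1$ to $z$ and its time derivatives, and weight $2$ to $w$ and its time derivatives. We write $[j]$ for any holomorphic expression whose Taylor monomials in these variables all have weight at least $j$. From \eqref{eq:K} we get $K=z\cdot w+[6]$ and $K_{a\bar b}=\delta_{ab}+[3]$. The quantities $e^{-K/2}D_aZ(q)$ and their conjugates are $\partial_a\chi+w^a+[5]$ and $z^a+[4]$, respectively. Hence
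\[
|Z(q)|^2=1+z\cdot w+\chi+[6],\qquad |DZ(q)|^2=z\cdot w+z\cdot\partial\chi+[6].
\]
With $h_k=(k-2)(a+kb)$, the Lagrangian \eqref{eq:lagr} becomes
\begin{equation}\label{eq:expansion}
\calL=\mu\dot\rho^2-a+\nu\,\dot z\cdot\dot w-(a+b)\,z\cdot w-\sum_{k=3}^5h_k\Phi_k(z)+[6].
\end{equation}
In particular, $z=w=0$ is invariant, and there the motion is given by $\mu\dot\rho^2+a=E$. We use the following solutions, parametrized by a coordinate $x$ on a punctured plane $\Gamma$:
\begin{align}
c=0:\quad&E=1, &&\rho=1-x^2, &&\dot x=1-x^2, \label{eq:curve0}\\
c\ne0:\quad&E=-8c, &&\rho=-c(1+x^2), &&\dot x=\sqrt c\,\frac{(1+x^2)(3-x^2)}{1-x^2}. \label{eq:curvec}
\end{align}
In the first case $\Gamma=\C\setminus\{\pm1\}$, and in the second $\Gamma=\C\setminus\{0,\pm1,\pm i,\pm\sqrt3\}$. The second solution is checked using $E-a=-(\rho+4c)^2/(\rho+2c)$.\medskip

Along these solutions $\dot\zeta=a\,\xi$ for a fixed $\xi\in W$, by \eqref{eq:norms}. So we obtain geodesics of $\calN$ with $\zeta=\big(\int a\,\d t\big)\xi$ and $\phi=0$. In the two cases
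\[
a\,\d t=\d x\qquad\text{and}\qquad a\,\d t=\sqrt c\,\frac{1+x^2}{3-x^2}\,\d x .
\]
The periods of this form on $\Gamma$ make up a group $\Lambda\subset\C$ which is trivial or infinite cyclic. Through the complex flow of $V_\xi$, it acts freely and properly on $\tilde\calN$. The geodesic defines an integral curve $\tilde\Gamma$ in $T^*(\tilde\calN/\Lambda)$, which is a covering of $\Gamma$. We call a loop in $\Gamma$ \emph{admissible} if its image under $\rho$ is contractible in $\C\setminus\{0,-c,-2c\}$. Admissible loops lift to closed loops in $\tilde\Gamma$.

\subsection{The variational equations}

Along the chosen solution define
\[
\calD y=\frac{\d}{\d t}(\nu\dot y)+(a+b)\,y .
\]
Fix a base point in $\Gamma$. For a loop $\ell$ and a solution germ $y$ of $\calD y=0$, put
\[
P_\ell(y)=\int_\ell h_k\,y^k\,\d t,
\]
where $y$ is continued along $\ell$.

\begin{proposition}\label{prop:criterion}
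Suppose that $\calK$ has a complete subalgebra and that $\Phi_k\ne0$, where $k\in\{3,4\}$. Let $\ell$ be an admissible loop, and let $\kappa$ be any loop along which $\calD$ has trivial monodromy. Then there is an integer $r\ge1$ such that the monodromy $A$ of $\calD$ along $\ell^r$ satisfies
\begin{equation}\label{eq:second}
P_\kappa(y)-2P_\kappa(Ay)+P_\kappa(A^2y)=0
\end{equation}
for all solutions $y$ of $\calD y=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:invariant} there is a complete subalgebra commuting with $V_\xi$. It descends to $T^*(\tilde\calN/\Lambda)$, so Theorem~\ref{thm:MRS} applies to $\tilde\Gamma$. The loop $\ell'=\kappa\ell\kappa^{-1}$ is admissible as well. Hence, for some $r\ge1$, the loops $\ell^r\ell'^r$ and $\ell'^r\ell^r$ have the same monodromy in the variational equation of order $k-1$.

Choose $v\in\C^{n-1}$ with $\Phi_k(v)\neq0$. Consider the geodesics whose initial data at the base point are
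\[
(z,\dot z)=\varepsilon\,(y\,v,\dot y\,v),\qquad (w,\dot w)=0,
\]
while $\rho,\dot\rho,\zeta,\phi,p_\zeta,p_\phi$ have their unperturbed initial values. By \eqref{eq:expansion}, the equation for $\rho$ differs from the unperturbed one by $[3]$, and the other equations are
\begin{align*}
\tfrac{\d}{\d t}(\nu\dot z)+(a+b)\,z&=[4],\\
\tfrac{\d}{\d t}(\nu\dot w)+(a+b)\,w&=-h_3\,\partial\Phi_3(z)-h_4\,\partial\Phi_4(z)+[4].
\end{align*}
The linearized equations decouple, so $z=O(\varepsilon)$ and $w=O(\varepsilon^2)$. Thus $[j]=O(\varepsilon^j)$. It follows that $\rho$ is unperturbed up to $O(\varepsilon^3)$, and then that $z=\varepsilon yv+O(\varepsilon^4)$. The coefficient $u$ of $\varepsilon^{k-1}$ in $v\cdot w$ therefore satisfies $\calD u=-k\,\Phi_k(v)\,h_k\,y^{k-1}$. Consequently
\[
\frac{\d}{\d t}\big(\nu\,(y\dot u-u\dot y)\big)=-k\,\Phi_k(v)\,h_k\,y^k .
\]
Since $y$ and $u$ have the same continuations along $\ell^r\ell'^r$ and $\ell'^r\ell^r$, we conclude that $P_{\ell^r\ell'^r}(y)=P_{\ell'^r\ell^r}(y)$.

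We traverse products of loops from left to right. Both $\ell^r$ and $\ell'^r$ act on solutions by $A$, and
\[
P_{\ell'^r}(y)=P_\kappa(y)+P_{\ell^r}(y)-P_\kappa(Ay).
\]
The equality above thus reads
\[
P_{\ell^r}(y)+P_\kappa(Ay)+P_{\ell^r}(Ay)-P_\kappa(A^2y)=P_\kappa(y)+P_{\ell^r}(y)-P_\kappa(Ay)+P_{\ell^r}(Ay),
\]
which is \eqref{eq:second}.
\end{proof}

\subsection{Two residues}

\begin{proposition}\label{prop:obstruction}
Suppose that $\calK$ has a complete subalgebra. If $c=0$, then $\Phi_4=0$. If $c\ne0$, then $\Phi_3=0$.
\end{proposition}

\begin{proof}
In both cases we show that \eqref{eq:second} fails for every $r\ge1$. A prime on $y$ denotes the derivative in $x$.\medskip

Let $c=0$ and $k=4$. Along \eqref{eq:curve0} we have $h_4\,\d t=10\,\d x$, and $\calD y=0$ is Legendre's equation $((1-x^2)y')'+2y=0$. Its solutions are spanned by $x$ and
\[
y_0=\frac x2\log\frac{x+1}{x-1}-1=\frac1{3x^2}+\frac1{5x^4}+\cdots\qquad(|x|>1).
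\]
Both are single-valued along the circle $\kappa=\{|x|=2\}$. The only term of $(y_0+\lambda x)^4$ which contributes to the coefficient of $x^{-1}$ is $4\lambda^3x^3y_0$. Hence
\[
P_\kappa(y_0+\lambda x)=2\pi i\cdot10\cdot\tfrac45\,\lambda^3 .
\]
Let $\ell$ be a figure eight which turns positively around $-1$ and negatively around $1$. It is admissible, because $\rho=1-x^2$ has winding number zero along it. We have $Ax=x$ and $Ay_0=y_0+2\pi ir\,x$. For $y=y_0$, the left-hand side of \eqref{eq:second} is $16\pi i\cdot6\,(2\pi ir)^3\ne0$.\medskip

Now let $c\ne0$ and $k=3$. Along \eqref{eq:curvec} we have
\[
h_3\,\d t=2\sqrt c\;\frac{2x^2-1}{3-x^2}\,\d x ,
\]
and $\calD y=0$ becomes
\begin{equation}\label{eq:nve}
(3-x^2)\left(\frac{x^2(3-x^2)}{1-x^2}\,y'\right)'+2x^2y=0 .
\end{equation}
Put
\[
\psi=\left(\frac{\sqrt3+x}{\sqrt3-x}\right)^{1/\sqrt3},\qquad y_1=\frac{x^2-2x-1}{x}\,\psi .
\]
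Using $(3-x^2)\psi'=2\psi$, one finds that the expression in brackets in \eqref{eq:nve} equals $(x^2-2x+3)\psi$ for $y=y_1$, and then that $y_1$ is a solution. A second solution is $y_1(-x)$. Both are meromorphic at $0$, so we may take for $\kappa$ a small circle around $0$. There
\[
y_1=-\frac1x\left(1+\frac83x+\frac59x^2+\cdots\right),\qquad
\frac{2x^2-1}{3-x^2}=-\frac13\left(1-\frac53x^2+\cdots\right).
\]
Since $y_1^3=-x^{-3}(1+8x+23x^2+\cdots)$, we obtain
\[
P_\kappa(y_1)=2\pi i\cdot2\sqrt c\cdot\tfrac{64}9\ne0 .
\]
Let $\ell$ run from the base point to $\sqrt3$, once around this point, and back along the same path. At $x=\sqrt3$ we have $\rho=-4c\notin\{0,-c,-2c\}$, so $\ell$ is admissible. Moreover $Ay_1=e^{-2\pi ir/\sqrt3}\,y_1$. For $y=y_1$, the left-hand side of \eqref{eq:second} is
\[
\big(1-e^{-2\pi i\sqrt3\,r}\big)^2P_\kappa(y_1),
\]
which is non-zero because $\sqrt3$ is irrational.
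\end{proof}

\section{Integrability under the HK/QK correspondence}

It remains to construct integrals when $C=0$ and $c\ne0$. In this case $\bar N$ is the twist of an open subset of a flat hyper-K\"ahler space, and all computations can be done before taking the quotient.

\subsection{The twist of a flat space}

Let $\bar M$ be the complex hyperbolic space of the constant Lagrangian subspace $L\cong\C^n$. On $L$ we use the Hermitian form
\[
\ip uv=-\gamma(v,u)=\sum_{j=1}^n\epsilon_j\bar u_jv_j,\qquad \epsilon_1=-1,\quad\epsilon_2=\dots=\epsilon_n=1,
\]
and the real scalar product $g=\Re\ip\cdot\cdot$. We recall the description of $g^c$ as a twist \cite{ACDM15,MS15}, with the connection form and sign conventions of \cite[Section~3]{CGT24}. For $X\in L$ put
\[
F=-\tfrac12(\ip XX+c),\qquad f=\tfrac12(\ip XX-c),
\]
so that $F+f=-c$ and $f-F=\ip XX$. Let $M\subset L$ be the set where $F>0>f$. On $P=M\times L\times\R\ni(X,Y,s)$ consider
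\[
\eta=\d s-\tfrac12g(iX,\d X)-\tfrac12g(iY,\d Y),\qquad Z_P=-(iX)\cdot\partial_X-\tfrac c2\,\partial_s .
\]
We have $\eta(Z_P)=f\neq0$. Give $\ker\eta\cong L\oplus L$ the metric which in each summand equals $g/F$ on $(\C X)^\perp$ and $fg/F^2$ on $\C X$. It descends to the quotient of $P$ by $Z_P$, and the result is $(\bar N,2g^c)$. Explicitly, on the slice $X_1>0$ one recovers \eqref{eq:metric} with $z=[X]$, $\rho=2F$, $\zeta=Y+\bar Y$ and $\phi=4s$.\medskip

Write a covector on $P$ as $k\eta+g(\alpha,\d X)+g(\beta,\d Y)$ with $\alpha,\beta\in L$, and put
\[
\sigma_1=\ip X\alpha,\qquad\sigma_2=\ip X\beta,\qquad T=\ip\alpha\alpha+\ip\beta\beta .
\]
Then $T^*\bar N$ is the symplectic reduction of $T^*P$ by $Z_P$ at the hypersurface
\begin{equation}\label{eq:constraint}
\Im\sigma_1=kf ,
\end{equation}
and the geodesic Hamiltonian of $2g^c$ is
\[
h=\frac F2\left(T-\frac{|\sigma_1|^2+|\sigma_2|^2}{f}\right).
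\]
The Hamiltonian flow of a function $G$ which does not depend on $s$ preserves $k$ and satisfies
\begin{equation}\label{eq:hamilton}
\dot X=\nabla_\alpha G,\quad\dot Y=\nabla_\beta G,\quad\dot\alpha=-\nabla_XG+ik\nabla_\alpha G,\quad\dot\beta=-\nabla_YG+ik\nabla_\beta G,
\end{equation}
where gradients are taken with respect to $g$.

\subsection{A quartic Killing tensor}

\begin{proposition}\label{prop:quartic}
Put $\Theta=FT+2ch/F$ and $\Delta=\ip\alpha\alpha\ip\beta\beta-|\ip\alpha\beta|^2$. Then
\[
I=\Theta^2-4F^2\Delta
\]
is a Killing tensor of degree four on $(\bar N,g^c)$.
\end{proposition}

\begin{proof}
The function $I$ is invariant under $Z_P$ and homogeneous of degree four in the momenta. Write $\sigma_1=\tau+ikf$ with $\tau$ real, according to \eqref{eq:constraint}. Since $\nabla_XF=-X$ and $\nabla_Xf=X$, the equations \eqref{eq:hamilton} for $G=h$ are
\begin{gather*}
\dot X=F\Big(\alpha-\frac{\sigma_1}fX\Big),\qquad \dot\beta=ikF\Big(\beta-\frac{\sigma_2}fX\Big),\\
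\dot\alpha=\frac Ff\,(\tau\alpha+\bar\sigma_2\beta)-\frac{\Theta+2ikF\sigma_1}{2f}\,X .
\end{gather*}
In the last equation we have used
\[
\frac hF-\frac{F(|\sigma_1|^2+|\sigma_2|^2)}{2f^2}=-\frac{\Theta}{2f}.
\]
It follows that $\ip\beta\beta$ is constant, that $\dot F=-F^2\tau/f$, and that
\[
\frac{\d}{\d t}\ip\alpha\beta=\frac Ff\big(\tau\ip\alpha\beta+\sigma_2\ip\beta\beta\big)-\frac{\Theta\sigma_2}{2f}+ikF\ip\alpha\beta .
\]
With $B=\Re(\bar\sigma_2\ip\alpha\beta)-\tau\ip\beta\beta$, we obtain
\[
\dot T=\frac{2F}f(\tau T+B)-\frac{\tau\Theta}f,\qquad \dot\Delta=\frac{2F}f\,\tau\Delta+\frac{\Theta B}f .
\]
Therefore $\dot\Theta=2F^2B/f$ and $\frac{\d}{\d t}(F^2\Delta)=F^2\Theta B/f$, so $\dot I=0$.
\end{proof}

\subsection{A complete family}

The other integrals come from the isometries induced by $\mathrm U(n-1,1)$ and the Heisenberg group, whose action is described in \cite{CST21,CRT21} and, on the bundle $P$, in \cite{CGT24}. We extract a commuting family by the Gelfand--Tsetlin method \cite{Thi81,GS83}. Put
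\[
\alpha'=\alpha-ikX,\qquad\beta'=\beta-ikY .
\]
For $k\ne0$, and $G$ written as a function of $\alpha,\alpha',\beta,\beta',k$, the equations \eqref{eq:hamilton} decouple:
\begin{equation}\label{eq:oscillators}
\dot\alpha=ik\nabla_\alpha G,\quad\dot\alpha'=-ik\nabla_{\alpha'}G,\quad\dot\beta=ik\nabla_\beta G,\quad\dot\beta'=-ik\nabla_{\beta'}G .
\end{equation}
Let $v_j=(\alpha_j,\alpha'_j,\beta_j)^\top\in\C^3$ and $\Sigma=\operatorname{diag}(1,-1,1)$, and consider the matrices
\[
A_j=\sum_{i=1}^j\epsilon_i\,v_iv_i^*\,\Sigma .
\]

\begin{proposition}\label{prop:complete}
Let $c\ne0$. The $4n$ functions
\[
h,\qquad I,\qquad k,\qquad|\beta'_j|^2,\qquad\tr A_j^l\qquad\big(1\le j\le n,\ \ 1\le l\le\min(j,3)\big)
\]
are commuting, generically independent Killing tensors on $(\bar N,g^c)$.
\end{proposition}

\begin{proof}
All the functions are real, invariant under $Z_P$ and homogeneous polynomials in the momenta. The number of traces is $3n-3$, so there are $4n$ functions in total.\medskip

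We first prove commutativity, for which we may assume $k\ne0$. By \eqref{eq:oscillators}, the flow of a real linear function of the entries of $A_j$ acts on $v_1,\dots,v_j$ by one and the same one-parameter subgroup of $\mathrm U(\Sigma)\cong\mathrm U(2,1)$. It therefore conjugates $A_j$. Hence $\tr A_j^l$ commutes with the entries of $A_j$. It also commutes with $v_i$ for $i>j$, and so with the entries of $A_i$ for all $i\ge j$. Thus the traces commute with each other and with every function of $A_n$ and $k$. The same is clearly true for $k$ and the $|\beta'_j|^2$, which also commute with the traces and among themselves.

Since $X=(\alpha-\alpha')/(ik)$, all Hermitian products of $X,\alpha,\beta$ are functions of $A_n$ and $k$. This applies in particular to $h$ and $I$. Finally, $\{h,I\}=0$ by Proposition~\ref{prop:quartic}.\medskip

Next we show that the $4n-2$ functions other than $h$ and $I$ are independent. The constraint \eqref{eq:constraint} is equivalent, for $k\neq0$, to
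\[
\ip{\alpha'}{\alpha'}-\ip\alpha\alpha=ck^2 .
\]
So $(\alpha,\alpha',\beta,\beta',s)$ are coordinates on its part where $k>0$, and it suffices to treat our functions as polynomials on $L^4$, with $k$ replaced by $ck^2$.

The function $\tr A_j^l$ depends only on $v_1,\dots,v_j$, and its Euclidean gradient in $v_j$ is $2l\epsilon_j\Sigma A_j^{l-1}v_j$. For each $p$, the vectors $A_j^{l-1}v_j$ with $l\le p$ span the same complex subspace as the vectors $A_{j-1}^{l-1}v_j$ with $l\le p$, where $A_0=0$. Generically $A_{j-1}$ has $\min(j,3)$ distinct eigenvalues, as one sees from $v_1=(1,0,0)^\top$, $v_2=(0,\sqrt2,0)^\top$ and $v_i=0$ for $i>2$. For generic $v_j$ the $\min(j,3)$ gradients are then linearly independent. By induction on $j$, the traces are generically independent. They are invariant under the simultaneous action of $\mathrm U(\Sigma)$ on all the $v_j$, whereas $\ip{\alpha'}{\alpha'}-\ip\alpha\alpha$ is not, so $k$ is independent of them. The functions $|\beta'_j|^2$ involve separate variables.\medskip

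To deal with $h$ and $I$, consider $G_1=\frac12\ip XX$ and $G_2=\frac12|\sigma_2|^2$. These are functions on $T^*\bar N$ which depend only on $A_n$ and $k$, so they commute with the other $4n-2$ functions. It suffices to show that the matrix of brackets of $G_1,G_2$ with $h,I$ is invertible at one point.

Choose a point with $\tau=0$ and $B\neq0$, for example $k=0$, $\alpha$ a unit vector orthogonal to $\C X$, and $\beta=X+\alpha$. The flow of $G_1$ fixes $X$ and $\beta$ and has $\dot\alpha=-X$. At our point it gives
\[
\dot h=0,\qquad\dot\Theta=0,\qquad\dot\Delta=2B,\qquad\dot I=-8F^2B\ne0 .
\]
The flow of $G_2$ fixes $X$ and has $\dot\alpha=-\bar\sigma_2\beta$ and $\dot\beta=ik\sigma_2X$. At our point it gives $\dot T=-2B$ and $\dot h=-FB\ne0$. The matrix is triangular with non-zero diagonal entries.
\end{proof}

\subsection{The classification}

For the symmetric case we rely on two known results. If $\bar M$ is locally symmetric, then $(\bar N,g^0)$ is locally isometric to a symmetric space of non-compact type \cite{CVP85,CFG89}. The geodesic flow of a Riemannian symmetric space of a semisimple group is polynomially integrable \cite{Mis82}; see also the survey \cite{BJ04}. We can now state the main result.

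\begin{theorem}\label{thm:main}
Let $\bar M$ be a PSK domain of complex dimension $n-1\ge1$, let $c\in\R$, and let $U$ be a non-empty, connected and simply connected open subset of the c-map space $(\bar N,g^c)$. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
\itemsep 0em
\item The geodesic flow of $U$ is analytically integrable.
\item The geodesic flow of $U$ is polynomially integrable.
\item Either $c=0$ and $\bar M$ is locally symmetric, or $c\ne0$ and the cubic form of $\bar M$ vanishes identically.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Proposition~\ref{prop:analytic}.

Assume (b), and let $o\in\bar M$ be arbitrary. By (K2), continuation along a path gives a complete subalgebra on the part of $\bar N$ lying over a small ball around $o$. By Proposition~\ref{prop:obstruction}, we have $\Phi_4=0$ at $o$ if $c=0$, and $\Phi_3=0$ at $o$ if $c\ne0$. Now (c) follows from Proposition~\ref{prop:normal}.

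Assume (c). Near any point of $U$ there is a complete commuting family of Killing tensors, by the results just quoted if $c=0$ and by Proposition~\ref{prop:complete} if $c\ne0$. It extends to $U$ by (K2).
\end{proof}

\begin{corollary}\label{cor:hom}
A simply connected homogeneous quaternionic K\"ahler manifold of non-zero scalar curvature and dimension at least $8$ has an analytically integrable geodesic flow if and only if it is symmetric.
\end{corollary}

\begin{proof}
Symmetric spaces are integrable by \cite{Mis82}. A non-symmetric example has negative scalar curvature \cite{Ale68}. It is therefore an Alekseevsky space \cite{BL23}, and hence an undeformed c-map space \cite{dWVP92,Cor96}. Its base $\bar M$ cannot be locally symmetric, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
For $c\ne0$, no q-map space, that is, no c-map space with a cubic prepotential, has an analytically integrable geodesic flow.
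\end{corollary}

\begin{proof}
In special coordinates, $C$ is a non-zero multiple of the third derivative of the defining cubic polynomial.
\end{proof}

For $c=0$, formula \eqref{eq:metric} also defines a metric on the region $\rho<0$. It has signature $(2n,2n)$ and is the temporal c-map metric \cite{CDMV15}. The following is a converse to the integrability theorem of \cite{CFR+10} for these models.

\begin{corollary}
If the geodesic flow of the temporal c-map metric of $\bar M$ is analytically integrable over some non-empty open set, then $\bar M$ is locally symmetric.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:analytic} holds in any signature. The resulting Killing tensors can be continued through $\calN$ to the region $\rho>0$, where they generate a complete subalgebra of complex-valued Killing tensors. Propositions~\ref{prop:obstruction} and~\ref{prop:normal} then apply as in the proof of Theorem~\ref{thm:main}.
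\end{proof}

\begin{remark}
The Killing fields of $\mathrm U(n-1,1)$ and of the Heisenberg group commute with the functions $G_1$ and $G_2$ in the proof of Proposition~\ref{prop:complete}. That proof therefore also shows that $I$ is not a function of the metric and these Killing fields.
\end{remark}

\begin{remark}
The non-integrability statements concern real-analytic integrals on the full cotangent bundle over an open set. They do not exclude integrals which are only smooth. Nor do they exclude explicit solutions on invariant submanifolds, such as those describing supersymmetric black holes.
\end{remark}

\end{document}
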